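\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\allowdisplaybreaks

\begin{document}

\title[Doubles and twisting for Rota-Baxter ASI bialgebras]
{Doubles, twisting and $\calo$-operators: short proofs for Rota-Baxter ASI bialgebras}
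\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo and Ma characterized Rota-Baxter antisymmetric infinitesimal (ASI)
bialgebras by matched pairs and by double constructions, and they constructed such
bialgebras from $\calo$-operators. We give short proofs of both theorems, over any
field and for any weight, without quoting the theory of ASI bialgebras. The product
and coproduct are encoded in one cyclic trilinear form on the double, from which the
axioms are read off. The admissible associative Yang-Baxter equation then says that a
shear is an isomorphism onto the double for the zero coproduct. The theorem on
$\calo$-operators follows because $A\ltimes V$ and $A\ltimes V^*$, with zero
coproducts, have the same double. No bialgebra axiom has to be verified for the
coboundary coproduct.
\end{abstract}

\subjclass[2020]{16T10, 16T25, 17B38}
\keywords{Rota-Baxter algebra; ASI bialgebra; double; twisting; associative
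Yang-Baxter equation; $\calo$-operator}

\maketitle
\tableofcontents

\section{Introduction}

This paper derives the two principal theorems of Bai, Guo and Ma \cite{BGM} on
bialgebras for Rota-Baxter algebras from a single trilinear form.

\subsection{ASI bialgebras and their doubles}

A Lie bialgebra can be described by its double, a Lie algebra with an invariant form
and two complementary isotropic subalgebras \cite{D1}. The associative counterpart
was studied by Zhelyabin \cite{Z}, Aguiar \cite{Ag} and Bai \cite{Bai}, and is called
an antisymmetric infinitesimal (ASI) bialgebra. Examples come from antisymmetric
solutions of the associative Yang-Baxter equation (AYBE), and such solutions come from
$\calo$-operators \cite{BGN}.

A Rota-Baxter ASI bialgebra \cite{BGM} carries in addition two linear operators $P$
and $Q$, subject to six identities. The theory has two main results.
\begin{itemize}
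\item The \emph{equivalence theorem} \cite[Theorem 3.13]{BGM} identifies these
bialgebras with certain matched pairs of Rota-Baxter algebras, and with double
constructions of Rota-Baxter Frobenius algebras.
\item The \emph{construction theorem} \cite[Theorem 4.21]{BGM} determines when a
linear map $T:V\to A$ gives a solution $r=T-\sigma(T)$ of the admissible AYBE in
$A\ltimes V^*$, and obtains a Rota-Baxter ASI bialgebra from $r$.
\end{itemize}

\subsection{Proofs through the double}

In \cite{BGM} each theorem is reduced to its version without operators, and the
operator identities are then treated separately. The equivalence theorem rests on
\cite[Theorems 2.2.1 and 2.2.3]{Bai}, where structure constants are compared. The
construction theorem rests on four computations:
\begin{enumerate}
\item the relation between $\calo$-operators and the AYBE \cite[Corollary 3.10]{BGN};
\item the criteria for a coboundary $\Delta_r$ to be coassociative and antisymmetric
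\cite[Propositions 2.3.3 and 2.3.4]{Bai};
\item three tensor identities relating $\Delta_r$ to $P$ and $Q$
\cite[Theorem 4.3]{BGM};
\item the transfer of admissibility from $A\ltimes V$ to $A\ltimes V^*$, identity by
identity \cite[Theorem 4.20]{BGM}.
\end{enumerate}
The same plan has since been used for derivations \cite{LLB}, for averaging operators
\cite{HC} and for symmetric Rota-Baxter systems \cite{ZLM}, which include the
Rota-Baxter case. We know of no shorter published proof.

We unpack the bialgebra axioms only once, in Proposition~\ref{pro:double}, where cyclic
symmetry shortens the work. That proposition gives the equivalence theorem. It also
shows that being a Rota-Baxter ASI bialgebra depends only on the isomorphism class of
the double, as an algebra with an operator. So we are free to change the way in which
the double is split into two halves, and two such changes prove the construction
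theorem. The first is a shear. It removes the coproduct, which makes (b) and (c)
unnecessary. The second exchanges $V$ and $V^*$. It replaces (d) by an equality of
operators and reduces (a) to one product in $A\ltimes V$.

The theorems belong to \cite{BGM}, and the tools have precedents. Without operators,
Proposition~\ref{pro:double} is due to Zhelyabin \cite{Z}; see also
\cite[Corollary 2.2.6]{Bai}. Rotating the variables of an identity by means of an
invariant form is the idea behind cyclic operads \cite{GK}. The shear is Drinfeld's
twisting \cite{D2,KS}, developed for associative algebras by Uchino \cite{U}. The
isomorphism of Frobenius algebras that it gives appears in \cite[Section 2.4]{Bai}, as a
consequence of the coboundary theory. The exchange of $V$ and $V^*$ is modelled on the
isomorphism between the cotangent bundles of a vector bundle and of its dual
\cite{MX}, and the description of $\calo$-operators by their graphs is standard (see
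\cite{DM}). Our contribution is to observe that the operator conditions of the
admissible AYBE say exactly that the shear commutes with the Rota-Baxter operator of the
double, that the exchange leaves this operator unchanged, and that these two facts can
take the place of the coboundary theory.

\subsection{Outline of the paper}

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:double} introduces the
double $D_\Delta(A)$ and proves the equivalence theorem (Theorem~\ref{thm:equiv}).
Section~\ref{sec:aybe} proves the construction theorem (Theorem~\ref{thm:main}) along
the diagram below. A vertical arrow means that the double above it is a Rota-Baxter
algebra exactly when the statement below it holds.
\[
\xymatrix@C=2.2pc{
D_{\Delta_r}(A\ltimes V^*)\ar[r]^-{\cong}_-{\S\ref{ss:shear}}\ar@2{<->}[d]
& D_0(A\ltimes V^*)\ar@{=}[r]_-{\S\ref{ss:oop}}\ar@2{<->}[d]
& D_0(A\ltimes V)\ar@2{<->}[d]\\
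{\substack{\Delta_r\text{ gives a Rota-Baxter}\\ \text{ASI bialgebra}}}
& {\substack{Q+\alpha^*\text{ is admissible to}\\ (A\ltimes V^*,\,P+\beta^*)}}
& {\substack{\text{the hypotheses on}\\ Q,\,\alpha,\,\beta\text{ hold}}}
}
\]
No proof below relies on a result from the literature.

\smallskip
\noindent{\bf Notations.}
Vector spaces are finite dimensional over an arbitrary field $K$, as they are in the two
theorems of \cite{BGM}. We fix a weight $\lambda\in K$. Algebras are associative and
need not be unital. The flip of two tensor factors is $\sigma$, the transpose of a
linear map $f$ is $f^*$, and we write $\Delta(a)=a_{(1)}\ot a_{(2)}$ with the summation
omitted. If $f$ and $g$ are operators on $U$ and $W$, then $f+g$ is their direct sum on
$U\oplus W$.

\section{Rota-Baxter ASI bialgebras and admissible operators}\label{sec:def}

In this section we recall the definitions of \cite{BGM}, and we collect the hypotheses
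of the construction theorem into one condition on a semi-direct product.

\subsection{Rota-Baxter ASI bialgebras}

\begin{defi}
Let $A$ be an algebra and $P,Q\in\End(A)$. We call $(A,P)$ a {\bf Rota-Baxter algebra}
if, for all $a,b\in A$,
\begin{equation}\label{eq:rb}
P(a)P(b)=P\big(P(a)b+aP(b)+\lambda ab\big).
\end{equation}
In that case $Q$ is {\bf admissible to $(A,P)$} if, for all $a,b\in A$,
\begin{align}
Q(aP(b))&=Q(a)P(b)+Q(Q(a)b)+\lambda Q(a)b,\label{eq:q1}\\
Q(P(a)b)&=P(a)Q(b)+Q(aQ(b))+\lambda aQ(b).\label{eq:q2}
\end{align}
\end{defi}

\begin{defi}
An {\bf ASI bialgebra} is an algebra $A$ with a coassociative linear map
$\Delta:A\to A\ot A$ such that, for all $a,b\in A$,
\begin{align}
\Delta(ab)&=a_{(1)}b\ot a_{(2)}+b_{(1)}\ot ab_{(2)},\label{eq:inf}\\
ab_{(1)}\ot b_{(2)}-b_{(1)}\ot b_{(2)}a
&=\sigma\big(a_{(1)}\ot a_{(2)}b-ba_{(1)}\ot a_{(2)}\big).\label{eq:anti}
\end{align}
It is a {\bf Rota-Baxter ASI bialgebra} $(A,\Delta,P,Q)$ if $P,Q\in\End(A)$ satisfy
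Eqs.~\eqref{eq:rb}--\eqref{eq:q2} and
\begin{align}
(Q\ot Q)\Delta&=(Q\ot\id)\Delta Q+(\id\ot Q)\Delta Q+\lambda\Delta Q,\label{eq:c0}\\
(\id\ot Q)\Delta P&=(P\ot Q)\Delta+(P\ot\id)\Delta P+\lambda(P\ot\id)\Delta,\label{eq:c1}\\
(Q\ot\id)\Delta P&=(Q\ot P)\Delta+(\id\ot P)\Delta P+\lambda(\id\ot P)\Delta.\label{eq:c2}
\end{align}
\end{defi}

For $\Delta=0$, the only conditions left on the algebra $A$ are
Eqs.~\eqref{eq:rb}--\eqref{eq:q2}.

\subsection{Representations and semi-direct products}

Let $V$ be an $A$-bimodule, with both actions written by juxtaposition. The
{\bf semi-direct product} $A\ltimes V$ is the algebra $A\oplus V$ with
$(a+u)(b+v)=ab+av+ub$. The {\bf dual bimodule} $V^*$ is given by
\[
\pair{a\varphi}{v}=\pair{\varphi}{va},\qquad
\pair{\varphi a}{v}=\pair{\varphi}{av},\qquad a\in A,\ v\in V,\ \varphi\in V^*.
\]

\begin{defi}
Let $(A,P)$ be a Rota-Baxter algebra, $V$ an $A$-bimodule and $\alpha,\beta\in\End(V)$.
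We call $(V,\alpha)$ a {\bf representation of $(A,P)$} if, for all $a\in A$, $v\in V$,
\begin{align}
P(a)\alpha(v)&=\alpha\big(P(a)v+a\alpha(v)+\lambda av\big),\label{eq:rep1}\\
\alpha(v)P(a)&=\alpha\big(\alpha(v)a+vP(a)+\lambda va\big).\label{eq:rep2}
\end{align}
We call $\beta$ {\bf admissible to $(A,P)$ on $V$} if, for all $a\in A$, $v\in V$,
\begin{align}
\beta(vP(a))&=\beta(v)P(a)+\beta(\beta(v)a)+\lambda\beta(v)a,\label{eq:b1}\\
\beta(P(a)v)&=P(a)\beta(v)+\beta(a\beta(v))+\lambda a\beta(v).\label{eq:b2}
\end{align}
\end{defi}

The construction theorem involves two further conditions, for $Q\in\End(A)$:
\begin{align}
\beta(a\alpha(v))&=Q(a)\alpha(v)+\beta(Q(a)v)+\lambda Q(a)v,\label{eq:m1}\\
\beta(\alpha(v)a)&=\alpha(v)Q(a)+\beta(vQ(a))+\lambda vQ(a).\label{eq:m2}
\end{align}

\begin{lem}\label{lem:semi}
Let $(A,P)$ be a Rota-Baxter algebra and $V$ an $A$-bimodule.
\begin{enumerate}
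\item\label{it:s1} If $\beta$ is admissible on $V$, then $(A\ltimes V^*,P+\beta^*)$ is
a Rota-Baxter algebra.
\item\label{it:s2} The operators $P+\alpha$ and $Q+\beta$ satisfy
Eqs.~\eqref{eq:rb}--\eqref{eq:q2} on $A\ltimes V$ if and only if $Q$ is admissible to
$(A,P)$ and Eqs.~\eqref{eq:rep1}--\eqref{eq:m2} hold.
\end{enumerate}
\end{lem}

\begin{proof}
The identities are bilinear. They are trivial when both arguments lie in the bimodule,
and they are the identities of $A$ when both lie in $A$. So only mixed arguments
remain.

(\ref{it:s1}) Eq.~\eqref{eq:rb} at $(a,\varphi)$ and at $(\varphi,a)$, evaluated on
$v\in V$, is $\varphi$ applied to Eq.~\eqref{eq:b1} and to Eq.~\eqref{eq:b2}
respectively.

(\ref{it:s2}) At $(a,v)$, Eqs.~\eqref{eq:rb}, \eqref{eq:q1}, \eqref{eq:q2} are, term by
term, Eqs.~\eqref{eq:rep1}, \eqref{eq:m1}, \eqref{eq:b2}. At $(v,a)$ they are
Eqs.~\eqref{eq:rep2}, \eqref{eq:b1}, \eqref{eq:m2}.
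\end{proof}

\section{Doubles, matched pairs and Rota-Baxter ASI bialgebras}\label{sec:double}

In this section we attach a double to an arbitrary product and coproduct. Each
condition of the equivalence theorem will say that this double is a Rota-Baxter
algebra.

\subsection{The double and its cyclic form}

Let $A$ be an algebra and $\Delta:A\to A\ot A$ any linear map. Let $\circ=\Delta^*$ be
the dual product on $A^*$. Throughout, $a,b,c\in A$ and $\xi,\eta,\zeta\in A^*$. For
$x=a+\xi$, $y=b+\eta$ and $z=c+\zeta$, put
\begin{equation}\label{eq:omega}
\frakB(x,y)=\pair{\xi}{b}+\pair{\eta}{a},\qquad
\omega_\Delta(x,y,z)=\cyc\Big(\pair{\zeta}{ab}+\pair{\xi\ot\eta}{\Delta(c)}\Big),
\end{equation}
where the sum runs over the three rotations of $(x,y,z)$. The form $\frakB$ is
symmetric and nondegenerate.

\begin{defi}
The {\bf double} $D_\Delta(A)$ is the space $A\oplus A^*$ with the product $\star$,
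possibly nonassociative, defined by $\frakB(x\star y,z)=\omega_\Delta(x,y,z)$.
\end{defi}

Since $\omega_\Delta$ is unchanged by rotation, $\frakB$ is {\bf invariant}:
$\frakB(x\star y,z)=\frakB(x,y\star z)$. Eq.~\eqref{eq:omega} gives $a\star b=ab$,
$\xi\star\eta=\xi\circ\eta$ and
\begin{equation}\label{eq:mixed}
a\star\xi=\pair{\xi}{a_{(1)}}a_{(2)}+a\xi,\qquad
\xi\star a=\pair{\xi}{a_{(2)}}a_{(1)}+\xi a.
\end{equation}

\begin{pro}\label{pro:double}
Let $P,Q\in\End(A)$. Then $(A,\Delta,P,Q)$ is a Rota-Baxter ASI bialgebra if and only
if $(D_\Delta(A),P+Q^*)$ is an (associative) Rota-Baxter algebra.
\end{pro}

\begin{proof}
The product $\star$ is associative if and only if the form
\[
F(x,y,z,w):=\frakB\big((x\star y)\star z-x\star(y\star z),w\big)
=\frakB(x\star y,z\star w)-\frakB(y\star z,w\star x)
\]
vanishes. We may take each argument in $A$ or in $A^*$. If all four lie in the same
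summand, then $F=0$. The last expression shows that rotating the arguments only changes
the sign of $F$, so four cases remain. Using Eq.~\eqref{eq:mixed} in the last two, they
are
\begin{align*}
F(a,b,c,\xi)&=\pair{\xi}{(ab)c-a(bc)}=0,\\
F(\xi,\eta,\zeta,a)&=\pair{\xi\ot\eta\ot\zeta}{(\Delta\ot\id)\Delta(a)-(\id\ot\Delta)\Delta(a)},\\
F(a,b,\xi,\eta)&=\pair{\xi\ot\eta}{\Delta(ab)-a_{(1)}b\ot a_{(2)}-b_{(1)}\ot ab_{(2)}},\\
F(a,\xi,b,\eta)&=\pair{\xi\ot\eta}{a_{(1)}\ot a_{(2)}b+b_{(2)}a\ot b_{(1)}
-ba_{(1)}\ot a_{(2)}-b_{(2)}\ot ab_{(1)}}.
\end{align*}
Hence $F=0$ amounts to coassociativity together with Eqs.~\eqref{eq:inf} and
\eqref{eq:anti}.

Put $\Pi=P+Q^*$. Its adjoint with respect to $\frakB$ is $\Pi'=Q+P^*$. Pairing
Eq.~\eqref{eq:rb} for $\Pi$ with $z$, we see that it holds if and only if the form
\[
G(x,y,z):=\omega_\Delta(\Pi x,\Pi y,z)-\omega_\Delta(\Pi x,y,\Pi'z)
-\omega_\Delta(x,\Pi y,\Pi'z)-\lambda\omega_\Delta(x,y,\Pi'z)
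\]
vanishes. Again $G=0$ if all arguments lie in the same summand. In the other six
cases, Eq.~\eqref{eq:omega} gives the four terms, in order, as
{\small
\begin{align*}
G(a,b,\xi)&=\pair{\xi}{P(a)P(b)-P(P(a)b)-P(aP(b))-\lambda P(ab)},\\
G(b,\xi,a)&=\pair{\xi}{Q(aP(b))-Q(a)P(b)-Q(Q(a)b)-\lambda Q(a)b},\\
G(\xi,a,b)&=\pair{\xi}{Q(P(a)b)-Q(aQ(b))-P(a)Q(b)-\lambda aQ(b)},\\
G(\xi,\eta,a)&=\pair{\xi\ot\eta}{\big((Q\ot Q)\Delta-(Q\ot\id)\Delta Q
-(\id\ot Q)\Delta Q-\lambda\Delta Q\big)(a)},\\
G(\eta,a,\xi)&=\pair{\xi\ot\eta}{\big((\id\ot Q)\Delta P-(P\ot Q)\Delta
-(P\ot\id)\Delta P-\lambda(P\ot\id)\Delta\big)(a)},\\
G(a,\xi,\eta)&=\pair{\xi\ot\eta}{\big((Q\ot\id)\Delta P-(\id\ot P)\Delta P
-(Q\ot P)\Delta-\lambda(\id\ot P)\Delta\big)(a)}.
\end{align*}
}%
Hence $G=0$ amounts to Eqs.~\eqref{eq:rb}--\eqref{eq:q2} and
\eqref{eq:c0}--\eqref{eq:c2}.
\end{proof}

\subsection{Matched pairs and double constructions}

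Let $A$ and $B$ be algebras, each a bimodule over the other. For $x$ and $y$ in
different algebras, write $x\lact y$ for the left action of $x$ on $y$, and $x\ract y$
for the right action of $y$ on $x$.

\begin{defi}[\cite{Bai,BGM}]
These data form a {\bf matched pair of algebras} if, for $a,a'\in A$ and $b\in B$,
\begin{equation}\label{eq:mp}
\begin{aligned}
(aa')\ract b&=a(a'\ract b)+a\ract(a'\lact b),\\
(a\ract b)a'+(a\lact b)\lact a'&=a(b\lact a')+a\ract(b\ract a'),\\
(b\lact a)a'+(b\ract a)\lact a'&=b\lact(aa'),
\end{aligned}
\end{equation}
and the same holds with $A$ and $B$ interchanged. They form a {\bf matched pair of the
Rota-Baxter algebras} $(A,P_A)$ and $(B,P_B)$ if, moreover, each of $(A,P_A)$ and
$(B,P_B)$ is a representation of the other.
\end{defi}

\begin{defi}[\cite{BGM}]
Let $(A,P)$ and $(A^*,\circ,Q^*)$ be Rota-Baxter algebras. An associated {\bf double
construction of Rota-Baxter Frobenius algebra} is an associative product on
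$A\oplus A^*$ which extends the two given products, makes $\frakB$ invariant, and makes
$(A\oplus A^*,P+Q^*)$ a Rota-Baxter algebra.
\end{defi}

We can now prove the equivalence theorem.

\begin{thm}[{\cite[Theorem 3.13]{BGM}}]\label{thm:equiv}
Let $(A,P)$ and $(A^*,\circ,Q^*)$ be Rota-Baxter algebras, and let $\Delta$ be the
transpose of $\circ$. Let each algebra act on the other by the dual of its regular
bimodule. The following are equivalent.
\begin{enumerate}
\item\label{it:e1} With these actions, $(A,P)$ and $(A^*,Q^*)$ form a matched pair of
Rota-Baxter algebras.
\item\label{it:e2} They admit an associated double construction of Rota-Baxter
Frobenius algebra.
\item\label{it:e3} $(A,\Delta,P,Q)$ is a Rota-Baxter ASI bialgebra.
\end{enumerate}
\end{thm}

\begin{proof}
We show that each condition says that $(D_\Delta(A),P+Q^*)$ is a Rota-Baxter algebra.
For (\ref{it:e3}) this is Proposition~\ref{pro:double}.

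For (\ref{it:e2}), it suffices to see that $\star$ is the only extension of the two
products that makes $\frakB$ invariant. For any such extension, $\frakB(xy,z)$ is
unchanged by rotation. Any triple of elements of $A\cup A^*$ can be rotated so that its
first two entries lie in the same summand, where the product is prescribed. So
$\frakB(xy,z)$, and hence $xy$, is determined.

For (\ref{it:e1}), Eq.~\eqref{eq:mixed} says that $x\star y=x\lact y+x\ract y$ when $x$
and $y$ lie in different summands. Consider the associative law at $(a,a',\xi)$,
$(a,\xi,a')$ and $(\xi,a,a')$. Its $A^*$-components are the bimodule axioms, and its
$A$-components are Eq.~\eqref{eq:mp} with $b=\xi$. Interchanging $A$ and $A^*$ covers
the other mixed triples. Now consider Eq.~\eqref{eq:rb} for $P+Q^*$ at $(a,\xi)$ and
$(\xi,a)$. Its $A^*$-components are Eqs.~\eqref{eq:rep1}--\eqref{eq:rep2} for
$(A^*,Q^*)$ over $(A,P)$, and its $A$-components are the same equations for $(A,P)$
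over $(A^*,Q^*)$. On unmixed arguments both laws hold by assumption.
\end{proof}

\section{Twisting, admissible associative Yang-Baxter equations and
\texorpdfstring{$\calo$}{O}-operators}\label{sec:aybe}

In this section we give two identifications of doubles and deduce the construction
theorem from them.

\subsection{The admissible AYBE as an isomorphism of doubles}\label{ss:shear}

Let $A$ be an algebra and $r=\sum_i s_i\ot t_i\in A\ot A$. Put
\begin{align*}
\Delta_r(a)&=\sum_i\big(s_i\ot at_i-s_ia\ot t_i\big),\\
Y(r)&=r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12}\\
&=\sum_{i,j}\big(s_is_j\ot t_i\ot t_j+s_i\ot s_j\ot t_it_j-s_j\ot s_it_j\ot t_i\big).
\end{align*}

\begin{defi}[\cite{BGM}]
Let $(A,P)$ be a Rota-Baxter algebra and $Q\in\End(A)$. The {\bf $Q$-admissible AYBE in
$(A,P)$} is the system
\begin{equation}\label{eq:aybe}
Y(r)=0,\qquad (Q\ot\id-\id\ot P)(r)=0,\qquad (P\ot\id-\id\ot Q)(r)=0.
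\end{equation}
\end{defi}

From now on $r$ is {\bf antisymmetric}, that is, $\sigma(r)=-r$. Define $\rho:A^*\to A$
by
\[
\rho(\xi)=\sum_i\pair{\xi}{s_i}t_i=-\sum_i\pair{\xi}{t_i}s_i.
\]
The flip exchanges the last two equations in \eqref{eq:aybe}. Contracting the first
factor of the middle one with $\xi$ gives $\rho Q^*(\xi)=P\rho(\xi)$. So the system is
equivalent to
\begin{equation}\label{eq:aybe2}
Y(r)=0,\qquad P\rho=\rho Q^*.
\end{equation}
The two expressions for $\rho$ also give, term by term,
\begin{align}
\pair{\xi\ot\eta}{\Delta_r(c)}&=\pair{\eta}{c\rho(\xi)}+\pair{\xi}{\rho(\eta)c},
\label{eq:dr}\\
\pair{\xi\ot\eta\ot\zeta}{Y(r)}&=\pair{\xi}{\rho(\eta)\rho(\zeta)}
+\pair{\zeta}{\rho(\xi)\rho(\eta)}+\pair{\eta}{\rho(\zeta)\rho(\xi)}.\label{eq:yr}
\end{align}
The {\bf shear} of $r$ is the linear bijection $S(a+\xi)=a+\rho(\xi)+\xi$ of
$A\oplus A^*$.

\begin{pro}\label{pro:shear}
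An antisymmetric tensor $r$ solves the $Q$-admissible AYBE in $(A,P)$ if and only if
$S:D_{\Delta_r}(A)\to D_0(A)$ preserves products and commutes with $P+Q^*$.
\end{pro}

\begin{proof}
Clearly $S$ commutes with $P+Q^*$ if and only if $P\rho=\rho Q^*$. Since
$\pair{\eta}{\rho(\xi)}+\pair{\xi}{\rho(\eta)}=0$, the map $S$ preserves $\frakB$. So it
preserves products if and only if $\omega_0(Sx,Sy,Sz)=\omega_{\Delta_r}(x,y,z)$ for all
$x,y,z$. Expand the left side, rotate the two terms that are linear in $\rho$, and apply
Eqs.~\eqref{eq:dr} and \eqref{eq:yr}:
\begin{align}
\omega_0(Sx,Sy,Sz)&=\cyc\pair{\zeta}{(a+\rho(\xi))(b+\rho(\eta))}\notag\\
&=\cyc\Big(\pair{\zeta}{ab}+\pair{\eta}{c\rho(\xi)}+\pair{\xi}{\rho(\eta)c}
+\pair{\zeta}{\rho(\xi)\rho(\eta)}\Big)\notag\\
&=\omega_{\Delta_r}(x,y,z)+\pair{\xi\ot\eta\ot\zeta}{Y(r)}.\label{eq:key}
\end{align}
Thus $S$ preserves products if and only if $Y(r)=0$.
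\end{proof}

\subsection{\texorpdfstring{$\calo$}{O}-operators and the construction theorem}
\label{ss:oop}

Let $(A,P)$ be a Rota-Baxter algebra, $V$ an $A$-bimodule, $Q\in\End(A)$ and
$\alpha,\beta\in\End(V)$. Put
\[
\begin{aligned}
E&=A\ltimes V, &\qquad P_E&=P+\alpha, &\qquad Q_E&=Q+\beta,\\
H&=A\ltimes V^*, & P_H&=P+\beta^*, & Q_H&=Q+\alpha^*.
\end{aligned}
\]
We identify both $E\oplus E^*$ and $H\oplus H^*$ with $A\oplus V\oplus V^*\oplus A^*$.

\begin{lem}\label{lem:swap}
The doubles $D_0(E)$ and $D_0(H)$ have the same forms $\frakB$ and $\omega_0$, and hence
the same product. Moreover $P_E+Q_E^*=P_H+Q_H^*$.
\end{lem}

\begin{proof}
Both operators are $P+\alpha+\beta^*+Q^*$, and both bilinear forms pair $A$ with $A^*$
and $V$ with $V^*$. On elements $a_i+v_i+\varphi_i+\xi_i$, $i=1,2,3$, the trilinear
forms of $E$ and $H$ are respectively
\begin{align*}
&\cyc\big(\pair{\xi_3}{a_1a_2}+\pair{\varphi_3}{a_1v_2}+\pair{\varphi_3}{v_1a_2}\big),\\
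&\cyc\big(\pair{\xi_3}{a_1a_2}+\pair{\varphi_1}{a_2v_3}+\pair{\varphi_2}{v_3a_1}\big).
\end{align*}
Corresponding terms differ by a rotation, so the sums agree.
\end{proof}

\begin{defi}[\cite{BGM}]
A {\bf weak $\calo$-operator} associated to $V$ and $\alpha$ is a linear map $T:V\to A$
such that $PT=T\alpha$ and
\begin{equation}\label{eq:oop}
T(u)T(v)=T\big(T(u)v+uT(v)\big),\qquad u,v\in V.
\end{equation}
It is an {\bf $\calo$-operator} when $(V,\alpha)$ is a representation of $(A,P)$.
\end{defi}

We can now prove the construction theorem.

\begin{thm}[{\cite[Theorem 4.21]{BGM}}]\label{thm:main}
Suppose that $\beta$ is admissible to $(A,P)$ on $V$, so that $(H,P_H)$ is a
Rota-Baxter algebra by Lemma~\ref{lem:semi}(\ref{it:s1}). Regard a linear map $T:V\to A$
as an element of $V^*\ot A\subseteq H\ot H$, and put $r=T-\sigma(T)$.
\begin{enumerate}
\item\label{it:t1} The antisymmetric tensor $r$ solves the $Q_H$-admissible AYBE in
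$(H,P_H)$ if and only if $T$ is a weak $\calo$-operator associated to $V$ and $\alpha$,
and $T\beta=QT$.
\item\label{it:t2} Let $(V,\alpha)$ be a representation of $(A,P)$, and let $T$ be an
associated $\calo$-operator with $T\beta=QT$. Then $r$ solves the $Q_H$-admissible AYBE
in $(H,P_H)$. If also $Q$ is admissible to $(A,P)$ and
Eqs.~\eqref{eq:m1}--\eqref{eq:m2} hold, then $Q_H$ is admissible to $(H,P_H)$, and
$(H,\Delta_r,P_H,Q_H)$ is a Rota-Baxter ASI bialgebra.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{it:t1}) We check Eq.~\eqref{eq:aybe2} for the algebra $H$. On $H^*=A^*\oplus V$ we
have $\rho(\xi+v)=T(v)-T^*(\xi)$. So $P_H\rho=\rho Q_H^*$ means that $PT=T\alpha$ and
$\beta^*T^*=T^*Q^*$. The latter is the transpose of $T\beta=QT$.

Let $f_i=\xi_i+v_i\in H^*$ for $i=1,2,3$. Then
\[
Sf_i=\big(T(v_i)+v_i\big)+\big(\xi_i-T^*(\xi_i)\big)\in E\oplus E^*.
\]
Apply Eq.~\eqref{eq:key}, in which $\omega_{\Delta_r}(f_1,f_2,f_3)=0$, and evaluate
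$\omega_0$ in $D_0(E)$ by Lemma~\ref{lem:swap}. This gives
\begin{align*}
\pair{f_1\ot f_2\ot f_3}{Y(r)}
&=\cyc\pair{\xi_3-T^*(\xi_3)}{(T(v_1)+v_1)(T(v_2)+v_2)}\\
&=\cyc\pair{\xi_3}{T(v_1)T(v_2)-T\big(T(v_1)v_2+v_1T(v_2)\big)}.
\end{align*}
So Eq.~\eqref{eq:oop} implies $Y(r)=0$, and the converse follows on taking
$\xi_1=\xi_2=0$.

\smallskip\noindent
(\ref{it:t2}) The first assertion is contained in (\ref{it:t1}).
Proposition~\ref{pro:shear} and Lemma~\ref{lem:swap} therefore give
\begin{equation}\label{eq:chain}
\big(D_{\Delta_r}(H),\,P_H+Q_H^*\big)\;\cong\;\big(D_0(H),\,P_H+Q_H^*\big)
\;=\;\big(D_0(E),\,P_E+Q_E^*\big).
\end{equation}
By Lemma~\ref{lem:semi}(\ref{it:s2}), the hypotheses say that $(E,0,P_E,Q_E)$ is a
Rota-Baxter ASI bialgebra. By Proposition~\ref{pro:double}, the right-hand member of
Eq.~\eqref{eq:chain} is a Rota-Baxter algebra, and hence so are the other two. The same
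proposition, applied to the middle member, shows that $Q_H$ is admissible to $(H,P_H)$.
Applied to the left-hand member, it shows that $(H,\Delta_r,P_H,Q_H)$ is a Rota-Baxter
ASI bialgebra.
\end{proof}

\begin{rmk}
Eq.~\eqref{eq:chain} can be read in either direction. So in part (\ref{it:t2}), the
admissibility of $Q$ and Eqs.~\eqref{eq:m1}--\eqref{eq:m2} are also necessary for
$(H,\Delta_r,P_H,Q_H)$ to be a Rota-Baxter ASI bialgebra. Further, the derivation of
Eq.~\eqref{eq:chain} uses only Eq.~\eqref{eq:oop}, $PT=T\alpha$ and $QT=T\beta$, and
never the Rota-Baxter identity. It therefore transfers any other identity in the product
and the operator, such as the Leibniz, averaging or Nijenhuis identity, among the three
doubles.
\end{rmk}

\end{document}
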